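\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\hgt}{ht}
\allowdisplaybreaks

\title{Diophantine approximation by five squares of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1,\dots,\lambda_5$ be non-zero reals of mixed signs with $\lambda_1/\lambda_2$ irrational, and let $\omega$ be real. We prove that $|\lambda_1p_1^2+\dots+\lambda_5p_5^2-\omega|<(\max p_j)^{-\sigma}$ has infinitely many prime solutions for every $\sigma<1/5$, improving Harman's range $\sigma<1/8$. If the coefficients are algebraic and no three are in rational ratio, we obtain every $\sigma<1/2$, which is the square-root barrier for this problem.
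\end{abstract}

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{main}
|\lambda_1p_1^2+\dots+\lambda_5p_5^2-\omega|<\bigl(\max_j p_j\bigr)^{-\sigma}
\end{equation}
in primes $p_1,\dots,p_5$. Here and below $\lambda_1,\dots,\lambda_5$ are fixed non-zero real numbers, not all of one sign, and $\omega$ is a fixed real number. The problem is to find $\sigma$, as large as possible, for which \eqref{main} has infinitely many solutions.

For irrational $\lambda_1/\lambda_2$, Schwarz \cite{Sch} solved \eqref{main} with an arbitrary positive constant on the right, and Vaughan \cite{V74} obtained a positive value of $\sigma$. Harman \cite{H04} showed that every $\sigma<1/8$ is admissible. We know of no larger range, even for algebraic coefficients. We prove the following two results, where $\|x\|$ is the distance from $x$ to the nearest integer.

\begin{Theorem}\label{T1}
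If $\lambda_1/\lambda_2$ is irrational, then \eqref{main} has infinitely many solutions in primes for every $\sigma<1/5$.
\end{Theorem}

\begin{Theorem}\label{T2}
Put $\lambda_6=\lambda_1$ and assume that
\begin{equation}\label{dio}
\|q\lambda_j/\lambda_{j+1}\|\gg q^{-4}\qquad(q\ge1,\ 1\le j\le5).
\end{equation}
Then \eqref{main} has infinitely many solutions in primes for every $\sigma<1/2$. In particular, this conclusion holds if the $\lambda_j$ are algebraic and no three of them are in rational ratio.
\end{Theorem}

An example for Theorem~\ref{T2} is $p_1^2+p_2^2+\sqrt2\,(p_3^2+p_4^2)-\sqrt3\,p_5^2$. The exponent $1/2$ is the one that Birch and Davenport \cite{BD} obtained for unrestricted integer variables and $\omega=0$. It is also the limit set by square-root cancellation: five sums of size $X^{1/2}$, integrated over an interval of length $X^{1/2}$, are as large as the main term $X^3$.

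Theorem~\ref{T1} meets a different obstacle. Taking $\lambda_2=\dots=\lambda_5=-1$, one sees that any exponent admissible there is admissible for $\|\alpha p^2+\beta\|<p^{-\sigma}$. The best published exponent in that problem is Baker's $37/210$ \cite{Ba}, which is less than $1/5$. We therefore prove the estimate needed for this degenerate case in Lemma~\ref{sieve}.

We use the Davenport--Heilbronn method \cite{DH}. On the minor arc we follow Harman's scheme \cite{H04} of bounding the measure of the set where two exponential sums are both large; see also Gambini, Languasco and Zaccagnini \cite{GLZ}, where such a bound is combined with a fourth moment. In those papers each large value is converted into a rational approximation, which for squares of primes is available only above $X^{7/8}$. Our main tool, Lemma~\ref{measure}, bounds the measure without this conversion. It holds at every level and for arbitrary bounded coefficients. For the degenerate case we also use Harman's sieve \cite{H07}, arranged in the manner of Ford and Maynard \cite{FM}, and Heath-Brown's quadratic large sieve \cite{HB}.

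\section{Outline of the proof}

Let $\sigma_0=1/5$ for Theorem~\ref{T1} and $\sigma_0=1/2$ for Theorem~\ref{T2}. Fix $\sigma,\eta>0$ with $\sigma+101\eta<\sigma_0$. For large $X$ put
\[
L=\log X,\qquad \tau=X^{-\sigma},\qquad H=X^{\sigma_0-100\eta}.
\]
We write $e(x)=e^{2\pi ix}$, and $n\sim N$ for $N\le n<2N$. The notation $f\lesssim g$ means that $f\ll_\eps X^\eps g$ for every $\eps>0$. Implied constants may depend on $\sigma,\eta,\omega$ and the $\lambda_j$.

We measure the irrationality of $\lambda$ at scale $X$ by the height
\[
\hgt(\lambda)=\min_{q\ge1}\max\{q,\ X^2H\|q\lambda\|\}.
\]
By Lemma~\ref{cases} below, we may let $X$ tend to infinity in such a way that one of the following holds throughout.
\begin{enumerate}
\item[(a)] $\sigma_0=1/2$, and $\hgt(\lambda_j/\lambda_{j+1})\gg HX^{80\eta}$ for $1\le j\le5$.
\item[(b)] $\sigma_0=1/5$, $\hgt(\lambda_1/\lambda_2)\gg X$, and there are distinct $i,j,k,l$ such that $\hgt(\lambda_i/\lambda_j)\gg H$ and $\hgt(\lambda_k/\lambda_l)\gg H$.
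\item[(c)] $\sigma_0=1/5$, and $\hgt(\lambda_1/\lambda_j)>X^{4/5}$ for $2\le j\le5$.
\end{enumerate}

Choose positive $y_1,\dots,y_5$ with $y_1=1$ and $\sum\lambda_jy_j^2=0$. Our exponential sums are
\[
S_j(\alpha)=\sum_{y_jX<p\le2y_jX}(\log p)\,e(\alpha p^2),\qquad
G(\alpha)=L\sum_{X<n\le2X}\rho(n)e(\alpha n^2),
\]
where $\rho$ is the minorant of the primes constructed in Lemma~\ref{sieve}. All of them are $O(X)$. We take $F=S_1$ in cases (a) and (b), and $F=G$ in case (c).

Fix a smooth $\phi\ge0$ supported in $[-1,1]$ with integral $1$, and let $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$. For measurable $\mathfrak X\subset\R$ set
\[
\I(\mathfrak X)=\int_{\mathfrak X}F(\lambda_1\alpha)\prod_{j=2}^5S_j(\lambda_j\alpha)\,\widehat\phi(\tau\alpha)e(-\omega\alpha)\,d\alpha .
\]
Let $\mathcal R(X)$ count the prime quintuples with $y_jX<p_j\le2y_jX$ and $|\sum\lambda_jp_j^2-\omega|\le\tau$. Fourier inversion gives
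\begin{equation}\label{count}
\tau\,\I(\R)\le c_0L^5\,\mathcal R(X)
\end{equation}
for a constant $c_0>0$. We split $\R$ into the major, intermediate, minor and trivial arcs
\begin{align*}
\M&=\{|\alpha|\le L^AX^{-2}\},&\M^*&=\{L^AX^{-2}<|\alpha|\le X^{-4/3}\},\\
\m&=\{X^{-4/3}<|\alpha|\le H\},&\mathfrak t&=\{|\alpha|>H\},
\end{align*}
where the constant $A$ is chosen in Section~\ref{inter}. We shall show that $\I(\M)$ is asymptotic to a positive multiple of $X^3$, and that each of the other arcs contributes $o(X^3)$.

\section{Lemmas}

\subsection{Rational approximations}

\begin{Lemma}\label{linear}
Let $q\ge2$, $(a,q)=1$ and $|\gamma-a/q|\le q^{-2}$. Then $\|v\gamma\|\ge1/(2q)$ for $1\le v\le q/2$. For $N,Y\ge1$ and $\Delta>0$ we have
\begin{gather}
\sum_{v\le Y}\min\{N,\|v\gamma\|^{-1}\}\ll(Y/q+1)(N+q\log q),\label{minsum}\\
\#\{1\le v\le Y:\|v\gamma\|\le\Delta\}\ll Y\Delta+Y/q+\Delta q.\label{bohr}
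\end{gather}
\end{Lemma}

\begin{proof}
The first claim follows from $\|va/q\|\ge1/q$. It shows that the points $v\gamma$, for $v$ in an interval of length $q/2$, are $1/(2q)$-separated modulo one. This gives \eqref{minsum}, and the bound $(1+Y/q)(1+\Delta q)$ for the count in \eqref{bohr}. The term $1$ may be omitted, since the count is zero unless $Y>q/2$ or $\Delta\ge1/(2q)$.
\end{proof}

\begin{Lemma}\label{cases}
If $\lambda,\lambda'$ are ratios of two of the $\lambda_j$, then
\begin{equation}\label{ht}
\hgt(1/\lambda)\asymp\hgt(\lambda),\qquad\hgt(\lambda\lambda')\ll\hgt(\lambda)\hgt(\lambda').
\end{equation}
Under \eqref{dio}, case {\rm(a)} holds for all large $X$. Under the hypothesis of Theorem~\ref{T1}, after possibly exchanging $\lambda_1$ and $\lambda_2$, one of {\rm(b)}, {\rm(c)} holds along an unbounded sequence of $X$.
\end{Lemma}

\begin{proof}
Dirichlet's theorem gives $Y:=\hgt(\lambda)\le XH^{1/2}$. Take $q\le Y$ and $a$ with $|q\lambda-a|\le Y/(X^2H)$. For large $X$ we have $0<|a|\ll Y$ and $|a/\lambda-q|\ll Y/(X^2H)$. With similar notation for $\lambda'$, we have $|qq'\lambda\lambda'-aa'|\ll YY'/(X^2H)$. This proves \eqref{ht}.

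Under \eqref{dio} we have $\hgt(\lambda_j/\lambda_{j+1})\gg(X^2H)^{1/5}=HX^{80\eta}$, which is (a).

For Theorem~\ref{T1}, let $X$ run through the denominators of the convergents to $\lambda_1/\lambda_2$. Then $\hgt(\lambda_1/\lambda_2)\ge X/2$ by Lemma~\ref{linear}, and so
\begin{equation}\label{tri}
\hgt(\lambda_j/\lambda_1)\hgt(\lambda_j/\lambda_2)\gg X\qquad(j=3,4,5).
\end{equation}
For $i=1,2$ let $E_i$ be the set of $j\in\{3,4,5\}$ with $\hgt(\lambda_j/\lambda_i)\ge H$. By \eqref{tri}, $E_1\cup E_2=\{3,4,5\}$. If both sets are non-empty, they have distinct representatives, and (b) holds. Otherwise we may suppose that $E_2$ is empty. Then \eqref{tri} gives $\hgt(\lambda_1/\lambda_j)\gg X/H$, and (c) holds. It remains to pass to a subsequence.
\end{proof}

\subsection{Exponential sums over squares}

\begin{Lemma}\label{hua}
Let $f(\alpha)=\sum_{1\le n\ll X}a_ne(\alpha n^2)$ with $a_n\lesssim1$. Then $|f(\alpha)|^2=\sum_{|v|\ll X^2}b_ve(\alpha v)$, where $b_0\lesssim X$ and $b_v\lesssim1$ for $v\ne0$. Consequently
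\[
\int_0^1|f(\alpha)|^4\,d\alpha\lesssim X^2,\qquad\int_{-H}^H|f(\lambda_j\alpha)|^4\,d\alpha\lesssim HX^2.
\]
\end{Lemma}

\begin{proof}
Apply the divisor bound to $v=(n-n')(n+n')$, then use Parseval's identity and periodicity.
\end{proof}

\begin{Lemma}[Ghosh \cite{Gh}; Ren \cite{Ren}]\label{GR}
Let $(a,r)=1$, $|\gamma-a/r|\le r^{-2}$ and $Y=r+X^2|r\gamma-a|$. There is an absolute constant $c>0$ such that, with $d(r)$ the divisor function,
\begin{align}
S_j(\gamma)&\lesssim X\bigl(r^{-1}+X^{-1/2}+rX^{-2}\bigr)^{1/4},\label{ghosh}\\
S_j(\gamma)&\ll(d(r)L)^c\bigl(X^{1/2}Y^{1/2}+X^{4/5}+XY^{-1/2}\bigr).\label{ren}
\end{align}
\end{Lemma}

The cited results concern the von Mangoldt function. The higher prime powers contribute only $O(X^{1/2})$.

\begin{Lemma}\label{inverse}
{\rm(i)} If $|S_j(\gamma)|\ge\delta X$ and $\delta\ge X^{-1/9}$, there are integers $a$ and $r\ge1$ with $r+X^2|r\gamma-a|\lesssim\delta^{-2}$.

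{\rm(ii)} If $\alpha\in\m$, and $|S_j(\lambda_j\alpha)|\ge\delta_jX$ with $\delta_j\ge X^{-1/9}$ for $j=1,2$, then $\hgt(\lambda_1/\lambda_2)\lesssim H(\delta_1\delta_2)^{-2}$.
\end{Lemma}

\begin{proof}
Choose coprime $a,r$ with $r\le X^{3/2}$ and $|r\gamma-a|\le X^{-3/2}$. By \eqref{ghosh} we must have $r\le X^{1/2}$. Hence $Y\le2X^{1/2}$, and \eqref{ren} gives (i).

For (ii), take $a_j,r_j$ from (i). Since $\alpha\in\m$, we have $0<|a_2|\ll Hr_2$. Thus $q=|a_2|r_1$ satisfies $1\le q\lesssim H(\delta_1\delta_2)^{-2}$. The identity
\[
a_2r_1\frac{\lambda_1}{\lambda_2}-a_1r_2=r_2(r_1\lambda_1\alpha-a_1)-r_1\frac{\lambda_1}{\lambda_2}(r_2\lambda_2\alpha-a_2)
\]
shows that $X^2\|q\lambda_1/\lambda_2\|\lesssim(\delta_1\delta_2)^{-2}$.
\end{proof}

\subsection{Type I and Type II sums}

The rest of this section is needed only in case (c), so that $H=X^{1/5-100\eta}$. Let $K$ and $\gamma$ satisfy
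\begin{equation}\label{hyp}
H\le K\le X,\qquad|\gamma-a/q|\le q^{-2},\qquad(a,q)=1,\qquad X^{4/5}\le q\le X^{6/5}K
\end{equation}
for some $a,q$. Given $X<x\le2X$ and complex numbers $c_k$ with $|c_k|\le1$, put
\[
w(n)=\frac HK\sum_{k\le K}c_ke(\gamma kn^2)\quad\text{for }X<n\le x,
\]
and $w(n)=0$ otherwise. All estimates are uniform in these data.

\begin{Lemma}[Heath-Brown]\label{qls}
If $T,N\ge1$, $|c_k|\le1$, and $t$ runs over odd squarefree integers, then
\[
\sum_{t\le T}\Bigl|\sum_{k\le N}c_k\Bigl(\frac kt\Bigr)\Bigr|^2\ll_\eps(TN)^\eps(T+N)N.
\]
\end{Lemma}

\begin{proof}
If $c_k$ is supported on odd squarefree $k$, this follows from Theorem~1 of \cite{HB}. In general write $k=2^iv^2k'$ with $i\in\{0,1\}$ and $k'$ odd and squarefree, and apply Minkowski's inequality in $i$ and $v$.
\end{proof}

\begin{Lemma}\label{typeI}
With the maximum taken over intervals $J$, we have
\[
\sum_{m\le2X^{3/5}}\max_J\Bigl|\sum_{n\in J}w(mn)\Bigr|\lesssim X^{1-\eta}.
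\]
\end{Lemma}

\begin{proof}
Restrict to $m\sim M$, and put
\[
Z=X/M\ge X^{2/5}/2,\qquad R=H^2X^{2\eta}=X^{2/5-198\eta},\qquad\Delta=R/(KZ^2).
\]
Let $J_m\subset(X/m,x/m]$ attain the maximum, and let $f_m(y)=\sum_{n\in J_m}e(yn^2)$. For each $m$ write
\[
\gamma m^2=b/r+\xi,\qquad(b,r)=1,\quad r\le KZ,\quad r|\xi|\le1/(KZ).
\]
A contribution $\lesssim KZR^{-1/2}$ to $\sum_kc_kf_m(k\gamma m^2)$ is acceptable, because $MHZR^{-1/2}=X^{1-\eta}$.

\emph{Reduction to Gauss sums.} If $r>R$, then Weyl differencing, the divisor bound and \eqref{minsum} give
\[
\sum_{k\le K}|f_m(k\gamma m^2)|^2\lesssim KZ+\sum_{v\le4KZ}\min\{Z,\|v\gamma m^2\|^{-1}\}\lesssim KZ+\frac{KZ^2}r\ll\frac{KZ^2}R.
\]
This is acceptable by Cauchy's inequality.

Now let $r\le R$. Put $g(r,b)=r^{-1}\sum_{n\bmod r}e(bn^2/r)$ and $I_m(y)=\int_{J_m}e(yt^2)\,dt$. By \cite[Theorem 4.1]{V97},
\[
f_m(k\gamma m^2)=g(r,bk)I_m(k\xi)+O\bigl(r^{1/2+\eps}(1+KZ^2|\xi|)^{1/2}\bigr).
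\]
The error is $\lesssim Z^{1/2}\le ZR^{-1/2}$, which is acceptable. We have $g(r,bk)\ll((k,r)/r)^{1/2}$ and $I_m(y)\ll|y|^{-1/2}$. So if $r|\xi|>\Delta$, the main terms contribute $\lesssim(K/\Delta)^{1/2}=KZR^{-1/2}$.

There remains the set $\mathcal M$ of those $m\sim M$ for which $r\le R$ and $r|\xi|\le\Delta$. Integration by parts gives $|I_m(y)|+|yI_m'(y)|\ll Z$. By partial summation in $k$, it is therefore enough to prove
\begin{equation}\label{goal}
\Sigma:=\sum_{m\in\mathcal M}\Bigl|\sum_{k\le K}c_kg(r,bk)\Bigr|\lesssim\frac{MK}HX^{-\eta}
\end{equation}
for every sequence $|c_k|\le1$ that is independent of $m$.

\emph{Evaluation of the Gauss sums.} Let $r'=ts^2$ with $t$ squarefree, and let $t'$ be the odd part of $t$. For $(u,r')=1$, the classical evaluation reads
\[
g(r',u)=\frac{\kappa_{r'}(u)}{s\sqrt t}\Bigl(\frac u{t'}\Bigr),
\]
where $\kappa_{r'}$ has period $8$ and $|\kappa_{r'}|\le\sqrt2$. Sort the values of $k$ by $\ell=(k,r)$, write $r/\ell=ts^2$, and remove the condition $(k/\ell,ts^2)=1$ by M\"obius inversion. We obtain
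\[
\sum_{k\le K}c_kg(r,bk)\ll\sum_{\ell ts^2=r}\ \sum_{d\mid ts^2}\frac{B(\ell d,t)}{s\sqrt t},\qquad
B(u,t)=\sum_{j\bmod8}\Bigl|\sum_{\substack{k\le K/u\\k\equiv j\ (8)}}c_{uk}\Bigl(\frac k{t'}\Bigr)\Bigr|.
\]
Hence there are ranges $\ell\sim Q_1$, $t\sim Q_2$, $s\sim Q_3$, with $Q=Q_1Q_2Q_3^2\le R$, for which
\begin{equation}\label{Bnu}
\Sigma\lesssim(Q_2Q_3^2)^{-1/2}\sum_{\ell,d,t}B(\ell d,t)\,\nu(\ell,d,t).
\end{equation}
Here $\nu(\ell,d,t)$ counts the pairs $s\sim Q_3$, $m\sim M$ with $d\mid ts^2$ and $\|\gamma\ell ts^2m^2\|\le\Delta$.

\emph{Two mean squares.} Lemma~\ref{qls} gives
\begin{equation}\label{Bsq}
\sum_{\ell,d,t}B(\ell d,t)^2\lesssim\sum_{\ell\sim Q_1}\sum_{d\le K}\frac K{\ell d}\Bigl(Q_2+\frac K{\ell d}\Bigr)\lesssim K\Bigl(Q_2+\frac K{Q_1}\Bigr).
\end{equation}
Next take two pairs $(s_1,m_1)$, $(s_2,m_2)$ counted by the same $\nu(\ell,d,t)$, and put $n_i=s_im_i$. Let $v=\ell t|n_1^2-n_2^2|$ if $n_1\ne n_2$, and $v=\ell tn_1^2$ otherwise. Then $1\le v\ll QM^2$ and $\|v\gamma\|\le2\Delta$. Each of $\ell,d,t$ divides $v$. So do $n_1\pm n_2$ in the first case and $n_1$ in the second, while $s_i\mid n_i$. Thus each $v$ arises $\lesssim1$ times, and \eqref{bohr} gives
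\begin{equation}\label{nusq}
\sum_{\ell,d,t}\nu(\ell,d,t)^2\lesssim QM^2\Delta+QM^2/q+\Delta q.
\end{equation}
We apply Cauchy's inequality to \eqref{Bnu} and insert \eqref{Bsq} and \eqref{nusq}. Since $Q\le R$ and $K\ge H$,
\begin{align*}
\Bigl(\frac{H\Sigma}{MK}\Bigr)^2
&\lesssim\frac{H^2(Q+K)}{KQ}\Bigl(Q\Delta+\frac Qq+\frac{\Delta q}{M^2}\Bigr)
\ll HR\Delta+\frac{HR}q+\frac{H^2\Delta q}{M^2}\\
&\le\frac{R^2}{Z^2}+\frac{HR}{X^{4/5}}+\frac{H^2R}{X^{4/5}}\ll X^{-2\eta},
\end{align*}
where we used \eqref{hyp}. This proves \eqref{goal}.
\end{proof}

Put $z=2X^{1/10}$, $U=X^{1/5}$ and $V=Uz=2X^{3/10}$. Let $\D$ consist of the integers in $(U,V]$ together with the perfect squares in $(U,U^2]$. The next proof uses Vinogradov's classical device of merging variables.

\begin{Lemma}\label{typeII}
If $a_m,b_n\lesssim1$, then $\sum_{n\in\D}\sum_ma_mb_nw(mn)\lesssim X^{1-\eta}$.
\end{Lemma}

\begin{proof}
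Restrict to $n\sim N$ with $N\ge U$, and let $N^*$ be the number of such $n$ in $\D$. Then $N^*\ll\min\{N,X^{3/10}\}$ and $NN^*\ll X^{3/5}$. We may assume $m\le M=2X/N$. Perron's formula removes the condition $X<mn\le x$ at the cost of a factor $O(L)$.

The product $v=kn^2$ takes at most $KN^*$ values, each $\lesssim1$ times. By Cauchy's inequality, the divisor bound for $m_1^2-m_2^2$, and \eqref{minsum}, the square of the resulting sum is
\begin{align*}
&\lesssim\frac{H^2N^*}K\sum_{v\le4KN^2}\Bigl|\sum_{m\le M}a_me(\gamma vm^2)\Bigr|^2
\lesssim\frac{H^2N^*}K\Bigl(KN^2M+\Bigl(\frac{M^2}q+1\Bigr)(KN^2+q)\Bigr)\\
&\ll X^2H^2N^*\Bigl(\frac NX+\frac1q+\frac1{KN^2}+\frac q{KX^2}\Bigr)
\ll X^2\Bigl(\frac{H^2}{X^{2/5}}+\frac HU\Bigr)\ll X^{2-100\eta}.\qedhere
\end{align*}
\end{proof}

\subsection{A minorant for the primes}

\begin{Lemma}\label{sieve}
There are a constant $C>3/10$ and a bounded real function $\rho$ on the integers in $(X,2X]$ with the following properties.
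\begin{enumerate}
\item[\rm(i)] $\rho(n)=1$ for prime $n$, and $\rho(n)\le0$ otherwise.
\item[\rm(ii)] $\sum_n|\rho(n)|\ll X/L$, and $L\sum_{X<n\le x}\rho(n)=C(x-X)+o(X)$ uniformly for $X<x\le2X$.
\item[\rm(iii)] If \eqref{hyp} holds and $X<x\le2X$, then
\[
\sum_{k\le K}\Bigl|\sum_{X<n\le x}\rho(n)e(\gamma kn^2)\Bigr|\lesssim\frac KHX^{1-\eta}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Call an integer \emph{rough} if it has no prime factor $\le z$. Call a prime \emph{medium} if it lies in $(z,U]$ and \emph{large} if it exceeds $V$. Let $\psi$ and $\varpi$ be the indicator functions of the rough integers and of the medium primes. With $*$ denoting Dirichlet convolution, put
\[
\Theta=2\psi-\varpi*\psi-\tfrac12\,\psi*\psi+\tfrac12\,\varpi*\psi*\psi-\tfrac7{12}\,\varpi*\varpi*\varpi*\psi .
\]
This function is supported on rough integers and is bounded on $[1,2X]$. Define $\rho(n)=\Theta(n)$ if $n$ is squarefree and has no divisor in $\D$, and $\rho(n)=0$ otherwise.

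\emph{Proof of {\rm(i)}.} A squarefree rough $n$ has no divisor in $\D$ exactly when it is a product of $l$ large and $m$ medium primes, for some $l,m$, and any two of the medium ones have product greater than $V$. For such $n$,
\[
\rho(n)=(2-m)(1-2^{l+m-2})-\frac72\binom m3 .
\]
If $m\ne1$, then $2X\ge n>V^{l+m/2}$, so $2l+m\le6$. If $m=1$, then $l\le2$, as $V^3z>2X$. If $l=0$, then $m\ge6$, as $U^5=X$. The following table therefore lists all possibilities, and (i) follows.
\[
\begin{array}{c|cccccccccc}
l&1&2&3&1&2&1&2&1&1&0\\
m&0&0&0&1&1&2&2&3&4&6\\\hline
\rho&1&0&-2&0&-1&0&0&-\frac12&0&-10
\end{array}
\]

\emph{Proof of {\rm(ii)}.} The prime number theorem and partial summation give (ii) with
\[
C=1-2I_{3,0}-I_{2,1}-\tfrac12I_{1,3}-10I_{0,6},\qquad
I_{l,m}=\frac1{l!\,m!}\int\frac{du_1\cdots du_{l+m-1}}{u_1\cdots u_{l+m}}.
\]
In this integral $\sum u_i=1$, the first $l$ variables exceed $3/10$, and the others lie in $(1/10,1/5)$ with pairwise sums exceeding $3/10$. In particular, all but the least of the latter exceed $3/20$. The region for $I_{3,0}$ has area $1/200$. Hence
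\begin{gather*}
I_{3,0}\le\frac{(10/3)^3}{6\cdot200}<0.031,\qquad
I_{2,1}=\int_{1/10}^{1/5}\log\Bigl(\frac{7-10u}3\Bigr)\frac{du}{u(1-u)}\le\log2\,\log\frac94<0.57,\\
I_{1,3}\le\frac52\,\log2\,\frac{\log^2(4/3)}2<0.08,\qquad
I_{0,6}\le10\,\frac{\log^5(4/3)}{5!}<0.001 .
\end{gather*}
Thus $C>1-0.062-0.57-0.04-0.01>3/10$.

\emph{Proof of {\rm(iii)}.} Write $f\equiv f'$ if $\sum_n(f(n)-f'(n))w(n)\lesssim X^{1-\eta}$. As the $c_k$ are arbitrary, we must show that $\rho\equiv0$. All arithmetic functions below are $\lesssim1$. For an interval $J\subset[-2X,2X]$ and integers $u,u'$,
\begin{equation}\label{sep}
1_J(u-u')=\int_0^1e(\theta u)e(-\theta u')\sum_{v\in J}e(-\theta v)\,d\theta .
\end{equation}
So a condition $u<u'$ or $u=u'$ between two variables can be separated at the cost of a factor $O(L)$.

We first claim that, if $a$ is supported on $[1,U]$, there is an $a'$ supported on $[1,U]$ such that
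\begin{equation}\label{fund}
a*\psi*f\equiv a'*1*f\quad\text{for every }f.
\end{equation}
This is the basic step of Harman's sieve. We have $\psi=\mu_z*1$, where $\mu_z$ is the M\"obius function restricted to integers with no prime factor above $z$. Let $a'$ be the restriction of $a*\mu_z$ to $[1,U]$. A remaining term of $a*\mu_z$ has the form $a(m)\mu(p_1\cdots p_s)$, with $z\ge p_1>\dots>p_s$ and $mp_1\cdots p_s>U$. There is a unique $i\ge1$ with
\[
mp_1\cdots p_{i-1}\le U<mp_1\cdots p_i,
\]
and then $mp_1\cdots p_i\in(U,V]$. This factor is linked to $p_{i+1}\cdots p_s$ only by the condition $p_{i+1}<p_i$, where $p_{s+1}=1$. Now \eqref{sep} and Lemma~\ref{typeII} give \eqref{fund}.

Apply \eqref{fund} once or twice to each term of $\Theta$, starting with $a=\varpi$ or with the convolution identity. The first, second and fifth terms become functions $b*1$ with $b$ supported on $[1,U^3]$. These are $\equiv0$ by Lemma~\ref{typeI}. The third and fourth become functions $b*1*1$ with $b$ supported on $[1,U]$. If $mn_1n_2\le2X$, $m\le U$ and $n_1\le n_2$, then $mn_1\le(2XU)^{1/2}<2X^{3/5}$. So Lemma~\ref{typeI} applies to these as well, with the larger of $n_1,n_2$ as the inner variable. Hence $\Theta\equiv0$.

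It remains to show that $\Theta\equiv\rho$. A rough $n$ that is not squarefree and has no divisor in $\D$ is divisible by the square of a large prime. Since $|w|\le H$, such $n$ contribute $O(HX/V)$, which is acceptable.

For a rough $n$ that has a divisor in $\D$, we select one such divisor $d$ by the first applicable rule:
\begin{enumerate}
\item $d$ is the least prime factor of $n$ in $(U,V]$;
\item $d$ is the square of the least repeated medium prime factor of $n$;
\item $d$ is the product of the two least prime factors of $n$.
\end{enumerate}
In the third case $d\in(U,V]$, since $z^2>U$ and $n$ must have a composite divisor $\le V$.

Now let $d\in\D$ and $n'$ be rough, with $dn'\le2X$. Together they have $O(1)$ prime factors. Record how all these primes are ordered, including equalities, and their positions relative to $U$ and $V$. This record determines both $\Theta(dn')$ and whether $d$ is the divisor selected for $dn'$. There are $O(1)$ possible records. For each of them, $d$ and $n'$ are linked by $O(1)$ comparisons between primes, which we separate by \eqref{sep}. Lemma~\ref{typeII} then bounds the total contribution by $\lesssim X^{1-\eta}$. Hence $\rho\equiv0$.
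\end{proof}

\section{The major arc}

Let $T_j(\beta)=\int_{y_j}^{2y_j}e(\lambda_j\beta t^2)\,dt$, so that $T_j(\beta)\ll(1+|\beta|)^{-1}$. Put $\alpha=\beta X^{-2}$. For $|\beta|\le L^A$, the prime number theorem with its classical error term gives
\[
S_j(\lambda_j\alpha)=XT_j(\beta)+O(XL^{-A-1}).
\]
Therefore
\[
\frac{\I(\M)}{X^3}=\int_{|\beta|\le L^A}\frac{F(\lambda_1\alpha)}X\prod_{j=2}^5T_j(\beta)\,\widehat\phi(\tau\alpha)e(-\omega\alpha)\,d\beta+o(1).
\]
Let $C_F=1$ if $F=S_1$, and $C_F=C$ if $F=G$. The quotient $F(\lambda_1\alpha)/X$ is bounded. For fixed $\beta$ it tends to $C_FT_1(\beta)$, by Lemma~\ref{sieve}(ii) and partial summation when $F=G$. Dominated convergence now yields
\begin{equation}\label{major}
\I(\M)=(C_F\mathfrak J+o(1))X^3,\qquad\mathfrak J=\int_\R T_1(\beta)\cdots T_5(\beta)\,d\beta .
\end{equation}
Each $T_j$ is the Fourier transform of a bounded non-negative density which is positive near $\frac94\lambda_jy_j^2$. By Fourier inversion, $\mathfrak J$ is the value at $0$ of the convolution of these five densities. Since $\sum\lambda_jy_j^2=0$, we have $\mathfrak J>0$.

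\section{The trivial arc}

We have $\tau H\ge X^\eta$, and $\widehat\phi(y)\ll_B|y|^{-B}$ for every $B$. Taking $B$ large in terms of $\eta$, we get
\begin{equation}\label{trivial}
\I(\mathfrak t)\ll X^5\tau^{-1}(\tau H)^{1-B}\ll1 .
\end{equation}

\section{The intermediate arc}\label{inter}

For $\alpha\in\M^*$ we use \eqref{ren} with $r=1$. Here $L^A\ll Y\ll X^{2/3}$, so $S_2(\lambda_2\alpha)\ll XL^{c-A/2}$. The frequencies $p^2$ in $S_j$ are $\gg X$ apart, and the mean value theorem for separated frequencies gives
\[
\int_{|\alpha|\le1/X}|S_j(\lambda_j\alpha)|^2\,d\alpha\ll L^2 .
\]
We bound $F$ and $S_3$ trivially and apply Cauchy's inequality to $S_4S_5$. With $A=2c+6$ this gives
\begin{equation}\label{intermediate}
\I(\M^*)\ll X^3L^{c+2-A/2}=X^3/L .
\end{equation}

\section{The minor arc}

In this section we prove that
\begin{equation}\label{minor}
\I(\m)\lesssim X^{3-\eta}.
\end{equation}

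\subsection{The measure of the set where two sums are large}

The idea of the next lemma is as follows. Replacing $\alpha$ by $\alpha+h/\lambda_j$, with $h$ an integer, fixes one of the two sums and rotates the argument of the other by $h\lambda_i/\lambda_j$. Averaging over these rotations flattens $|f|^2$, because its non-constant Fourier coefficients are small and few of them survive the average.

\begin{Lemma}\label{measure}
Suppose that $\hgt(\lambda_i/\lambda_j)\gg H$. Let $f_i,f_j$ be sums as in Lemma~\ref{hua}, and let $\delta_i,\delta_j>0$. Then the set of $\alpha\in[-H,H]$ with $|f_i(\lambda_i\alpha)|\ge\delta_iX$ and $|f_j(\lambda_j\alpha)|\ge\delta_jX$ has measure
\[
\lesssim\frac1{X^2\delta_i^2\delta_j^2}\Bigl(1+\frac H{X\delta_i^2}\Bigr)^{1/2}\Bigl(1+\frac H{X\delta_j^2}\Bigr)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Let $u_i$ be the indicator function of $\{x\in\R/\mathbb Z:|f_i(x)|\ge\delta_iX\}$, and define $u_j$ likewise. Put $\lambda=\lambda_i/\lambda_j$ and $N=\lfloor c_1H\rfloor$, where $c_1>0$ is a small constant. Define
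\[
D(x)=\frac1N\sum_{h=1}^Ne(hx),\qquad v_i(x)=\frac1N\sum_{h=1}^Nu_i(x+h\lambda),\qquad v_j(x)=\frac1N\sum_{h=1}^Nu_j(x+h/\lambda).
\]
Then $\widehat v_i(k)=D(k\lambda)\widehat u_i(k)$ and $\widehat v_j(l)=D(l/\lambda)\widehat u_j(l)$.

Fix a Schwartz function $W\ge0$ with $W\ge1$ on $[-1,1]$ and $\widehat W$ supported in $[-1,1]$. The measure in question is at most
\[
\int_\R W(\alpha/H)u_i(\lambda_i\alpha)u_j(\lambda_j\alpha)\,d\alpha\ll H\sum_{|\lambda_ik+\lambda_jl|\le1/H}|\widehat u_i(k)|\,|\widehat u_j(l)| .
\]
The Fourier expansion is legitimate because the integral is a continuous bilinear form on $L^2(\R/\mathbb Z)$. In the last sum each of $k,l$ determines the other. Moreover $\|k\lambda\|,\|l/\lambda\|\ll1/H$, so $|D(k\lambda)|$ and $|D(l/\lambda)|$ are at least $1/2$ when $c_1$ is small. By Cauchy's inequality and Parseval's identity, the measure is
\begin{equation}\label{bil}
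\ll H\,\|v_i\|_2\,\|v_j\|_2 .
\end{equation}

We now bound $\|v_i\|_2$. Put $Z=\delta_iX$, and let $b_k$ be the Fourier coefficients of $|f_i|^2$. Since $u_i\le Z^{-2}|f_i|^2$, we have
\begin{equation}\label{point}
0\le v_i(x)\le Z^{-2}\bigl(b_0+E(x)\bigr),\qquad E(x)=\sum_{k\ne0}b_kD(k\lambda)e(kx).
\end{equation}
Choose $Y\asymp H$ with $Y<\hgt(\lambda)$. Dirichlet's theorem gives coprime $a,q$ with $q\le X^2H/Y$ and $|q\lambda-a|\le Y/(X^2H)$. The definition of the height forces $q>Y$, so $H\ll q\ll X^2$. By Lemma~\ref{hua} and \eqref{minsum},
\[
\|E\|_2^2\lesssim\frac1N\sum_{1\le k\ll X^2}\min\{N,\|k\lambda\|^{-1}\}\lesssim\frac1N\Bigl(\frac{X^2}q+1\Bigr)(N+q)\ll\frac{X^2}H .
\]
Lemma~\ref{hua} also gives $b_0\lesssim X$ and $\|v_i\|_1=\|u_i\|_1\lesssim X^2Z^{-4}$. Multiplying \eqref{point} by $v_i$ and integrating, we get
\[
\|v_i\|_2^2\le Z^{-2}\bigl(b_0\|v_i\|_1+\|E\|_2\|v_i\|_2\bigr).
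\]
Hence
\[
\|v_i\|_2^2\ll\frac{b_0\|v_i\|_1}{Z^2}+\frac{\|E\|_2^2}{Z^4}\lesssim\frac{X^3}{Z^6}+\frac{X^2}{HZ^4}=\frac1{HX^2\delta_i^4}\Bigl(1+\frac H{X\delta_i^2}\Bigr).
\]
By \eqref{ht}, the same argument applies to $v_j$. The lemma follows from \eqref{bil}.
\end{proof}

\subsection{Cases (a) and (b)}

Here $F=S_1$. By H\"older's inequality and Lemma~\ref{hua}, the part of $\m$ on which some $|S_j(\lambda_j\alpha)|$ is at most $X^{1-\eta}/H$ contributes
\[
\lesssim(X^{1-\eta}/H)\,HX^2=X^{3-\eta}.
\]
The remainder splits into $O(L^5)$ non-empty sets $\mathcal A$, on each of which
\[
\delta_jX<|S_j(\lambda_j\alpha)|\le2\delta_jX,\qquad X^{-\eta}/H\le\delta_j\ll1\qquad(1\le j\le5).
\]
Let $\N$ be $X^2$ times the measure of $\mathcal A$, and put $\Pi=\N\delta_1\cdots\delta_5$. Then $\I(\mathcal A)\ll X^3\Pi$, so it suffices to prove that $\Pi\lesssim X^{-\eta}$.

In case (a), Lemma~\ref{measure} applies to each of the five cyclically consecutive pairs of indices. Multiplying the five bounds gives
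\[
\Pi^5\lesssim\prod_{j=1}^5\Bigl(\delta_j+\frac H{X\delta_j}\Bigr)\le\prod_{j=1}^5\bigl(\delta_j+X^{-199\eta}\bigr).
\]
By Lemma~\ref{inverse}(ii), either $\min\{\delta_1,\delta_2\}<X^{-1/9}$ or $\delta_1\delta_2\lesssim X^{-40\eta}$. As $20\eta<1/9$, we have $\min\{\delta_1,\delta_2\}\lesssim X^{-20\eta}$ either way. Hence $\Pi\lesssim X^{-4\eta}$.

In case (b) we have $H\le X\delta_j^2$ for every $j$, so Lemma~\ref{measure} gives
\begin{equation}\label{two}
\delta_i\delta_j\lesssim\N^{-1/2},\qquad\delta_k\delta_l\lesssim\N^{-1/2}.
\end{equation}
Suppose that $\Pi\ge X^{-\eta}$, and let $s$ be the fifth index. Then \eqref{two} gives $\delta_s\gtrsim X^{-\eta}$, and Lemma~\ref{hua} gives $\N\lesssim H\delta_s^{-4}\lesssim HX^{4\eta}$. Using \eqref{two} again,
\[
\delta_i\delta_j\gg\frac{X^{-\eta}}{\N\delta_k\delta_l}\gtrsim X^{-\eta}\N^{-1/2}\gtrsim X^{-3\eta}H^{-1/2}\ge X^{-1/10},
\]
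and the same holds for $\delta_k\delta_l$. Thus all five levels exceed $X^{-1/9}$ when $X$ is large. Also $\delta_1\delta_2\gg\Pi/\N\gtrsim X^{-5\eta}/H$. Lemma~\ref{inverse}(ii) now yields
\[
X\ll\hgt(\lambda_1/\lambda_2)\lesssim H^3X^{10\eta}\le X^{3/5},
\]
which is impossible for large $X$. Hence $\Pi<X^{-\eta}$, and \eqref{minor} holds in both cases.

\subsection{Case (c)}

Here $F=G$. By the inequality of arithmetic and geometric means, it is enough to show for each $j\ge2$ that
\begin{equation}\label{cgoal}
\int_\m|G(\lambda_1\alpha)|\,|S_j(\lambda_j\alpha)|^4\,d\alpha\lesssim X^{3-\eta}.
\end{equation}
As before, H\"older's inequality and Lemma~\ref{hua} dispose of the set where one of the two sums is at most $X^{1-\eta}/H$ in modulus. The rest splits into $O(L^2)$ sets $\mathcal A$ on which $|G(\lambda_1\alpha)|\sim\delta_1X$ and $|S_j(\lambda_j\alpha)|\sim\delta X$, with $X^{-\eta}/H\le\delta_1,\delta\ll1$. By Lemma~\ref{measure}, such a set contributes
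\[
\lesssim X^3\delta^2/\delta_1\le X^{3+\eta}H\delta^2.
\]
This is acceptable if $\delta\le X^{-\eta}H^{-1/2}$.

Otherwise Lemma~\ref{inverse}(i) applies. It provides a number $P\lesssim\delta^{-2}$, with $P\le X^{1/5}$, such that each $\alpha\in\mathcal A$ satisfies
\[
\lambda_j\alpha=k/r+\xi,\qquad1\le r\le P,\qquad|\xi|\le P/(rX^2).
\]
Since $\alpha\in\m$, we have $0<|k|\le K$, where $K=(|\lambda_j|+1)Hr$.

Fix $r$, and put $\lambda=\lambda_1/\lambda_j$ and $\gamma=\lambda/r$. Choose coprime $a,q$ with $q\le X^{6/5}Hr$ and $|q\gamma-a|\le(X^{6/5}Hr)^{-1}$. Then $X^2H\|q\lambda\|\le X^{4/5}$, so (c) forces $q>X^{4/5}$. Thus \eqref{hyp} holds. Lemma~\ref{sieve}(iii), its complex conjugate and partial summation give
\[
\sum_{0<|k|\le K}|G(k\gamma+\lambda\xi)|\lesssim(1+X^2|\xi|)\,rX^{1-\eta}\ll PX^{1-\eta}.
\]
As $\lambda_1\alpha=k\gamma+\lambda\xi$, the contribution of $\mathcal A$ to \eqref{cgoal} is
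\[
\lesssim(\delta X)^4\sum_{r\le P}\frac P{rX^2}\,PX^{1-\eta}\lesssim\delta^4P^2X^{3-\eta}\lesssim X^{3-\eta}.
\]
This completes the proof of \eqref{minor}.

\section{Conclusion}

By \eqref{major}, \eqref{trivial}, \eqref{intermediate} and \eqref{minor}, in each of the three cases we have
\[
\I(\R)=(C_F\mathfrak J+o(1))X^3,\qquad C_F\mathfrak J>0 .
\]
Hence \eqref{count} gives $\mathcal R(X)\gg X^{3-\sigma}L^{-5}$. By Lemma~\ref{cases}, this holds along an unbounded sequence of $X$ under the hypothesis of Theorem~\ref{T1}, and for all large $X$ under \eqref{dio}. The quintuples counted satisfy $\max p_j\asymp X$, and $\sigma<\sigma_0$ was arbitrary. This proves Theorem~\ref{T1} and the first assertion of Theorem~\ref{T2}.

Finally, suppose that the $\lambda_j$ are algebraic and that no three are in rational ratio. Then at most two pairs have rational ratio, and these pairs are disjoint. Reorder the coefficients so that any such pair occupies positions $\{1,3\}$ or $\{2,4\}$. Every $\lambda_j/\lambda_{j+1}$ is then an algebraic irrational, and \eqref{dio} follows from Roth's theorem \cite{Ro}. This completes the proof of Theorem~\ref{T2}.

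\end{document}
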